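\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\newcommand{\LL}{\mathcal{L}}

\title{The Slope Number of Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The slope number of a graph is the least number of distinct edge slopes in a straight-line drawing of it. For graphs with $n$ vertices and fixed maximum degree $\Delta\ge5$ it is known to be unbounded, and the best lower bound for large $\Delta$ has been $n^{1-(8+\varepsilon)/(\Delta+4)}$. We settle the question of whether it is always sublinear: $O(n^{1-2/\Delta}\log n)$ slopes suffice. We also show that almost every $\Delta$-regular graph needs $n^{1-2/(\Delta-2)}/\ln^4 n$ slopes when $\Delta\ge6$. Hence the worst-case exponent is $1-2/\Delta-O(1/\Delta^2)$. For drawings in convex position we determine the exponent exactly: it is $1-2/\Delta$ for graphs of chromatic index $\Delta\ge3$. The lower bounds describe a drawing by the signs of simple predicates on a small sample of its vertices.
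\end{abstract}

\section{Introduction}

A \emph{drawing} of a graph places the vertices at distinct points of the plane and joins adjacent vertices by straight segments. Segments may cross, but may not pass through a vertex. The \emph{slope number}, introduced by Wade and Chu~\cite{WC94}, is the least number of distinct slopes among the edges of a drawing. The regular $n$-gon shows that $n$ slopes suffice for every graph on $n$ vertices, and the complete graph needs that many~\cite{Jam86,WC94}.

The simplest obstruction to using few slopes is a vertex of high degree, since at most two of its edges can be parallel. Much of the literature therefore concerns graphs of bounded maximum degree $\Delta$. Four slopes suffice when $\Delta=3$~\cite{MP11}. A bounded number suffices for planar graphs of bounded degree~\cite{KPP13}, and $O(\log n)$ suffice when both degree and treewidth are bounded~\cite{DSW07}.

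In general, however, the degree does not bound the slope number. Bar\'at, Matou\v{s}ek and Wood~\cite{BMW06} and Pach and P\'alv\"olgyi~\cite{PP06} proved this independently for every $\Delta\ge5$, the latter with the bound $n^{1/2-1/(\Delta-2)-o(1)}$. Dujmovi\'c, Suderman and Wood~\cite{DSW07} then obtained $n^{1-(8+\varepsilon)/(\Delta+4)}$, which is stronger for $\Delta\ge9$. This exponent tends to $1$, which left open whether bounded degree guarantees a sublinear number of slopes at all. We know of no later improvement of these lower bounds, and of no published sublinear upper bound.

The closest recent work concerns a one-dimensional relative of the problem. Alon, Benjamini, Zakharov and Zhukovskii~\cite{ABZZ25} label the vertices injectively by elements of an abelian group and count the distinct sums along the edges. They show that a random $\Delta$-regular graph has $\Omega(n^{1-2/\Delta})$ sums in every group. They also show that, for a suitably chosen group, this is attained up to a polylogarithmic factor by every graph of maximum degree $\Delta$. Sums of real labels are the slopes of chords of a parabola, so their lower bound covers drawings on a parabola. It does not cover arbitrary point sets.

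This paper gives a sublinear upper bound for all graphs of bounded degree, together with lower bounds for arbitrary drawings that come close to it. The lower bounds adapt the method by which Driemel, Nusser, Phillips and Psarros~\cite{DNPP} bounded the VC dimension of Fr\'echet and Hausdorff balls. Further consequences are collected in Section~\ref{sec:implications}.

\section{Definitions}\label{sec:def}

This section contains what is needed to state the results and to treat convex drawings. The tools for arbitrary drawings follow in Section~\ref{sec:prelim}.

All graphs are simple, with vertex set $V=[n]=\{1,\dots,n\}$. The degree bound $\Delta$ is fixed and $n$ is large. Implied constants depend only on $\Delta$, and so does the constant $C$, whose value may change from line to line. We write $\lambda=\ln n$, so that $n^{O(n/\lambda)}\le C^n$.

\subsection{Drawings and slopes}

\begin{definition}[Slope number]
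A \emph{drawing} of $G$ is an injective map $v\mapsto(x_v,y_v)\in\mathbb R^2$ such that no vertex lies in the relative interior of the segment representing an edge. The \emph{slope number} $\sn(G)$ is the minimum number of distinct edge slopes over all drawings of $G$.
\end{definition}

\begin{definition}[Convex slope number]
A drawing is \emph{convex} if every vertex is a corner of the convex hull of the vertices. The \emph{convex slope number} $\csn(G)$ is the minimum number of distinct edge slopes over all convex drawings of $G$.
\end{definition}

In the lower bounds we rotate each drawing so that all $x_v$ are distinct. A drawing with at most $t$ slopes then comes with a list of reals $s_1<\dots<s_t$ that includes the slope of every edge. We write $L(v,i)$ for the line through $v$ with slope $s_i$. Its intercept is
\[
\ell_i(v)=y_v-s_ix_v .
\]

\subsection{Sign patterns}

A \emph{sign pattern} of real polynomials $p_1,\dots,p_N$ in $\nu$ variables is a vector in $\{-,0,+\}^N$ that lists their signs at some point of $\mathbb R^\nu$.

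\begin{theorem}[Warren~\cite{War68}, Pollack and Roy~\cite{PR93}; see {\cite[Section 6.2]{Mat02}}]\label{thm:signs}
Let $N\ge\nu\ge2$. A list of at most $N$ polynomials of degree at most $D$ in $\nu$ variables has at most $(50DN/\nu)^\nu$ sign patterns.
\end{theorem}

We often use the following consequence. If the degrees are bounded, $N=n^{O(1)}$ and $\nu=O(n/\lambda)$, then there are at most $C^n$ sign patterns.

\subsection{Graphs of bounded degree}

A property holds for \emph{almost every} $\Delta$-regular graph if the proportion of $\Delta$-regular graphs on $[n]$ that have it tends to $1$, as $n$ grows with $\Delta n$ even.

\begin{lemma}[{\cite[Lemma 2]{BMW06}}]\label{lem:regular}
If $n$ is large and $\Delta n$ is even, there are at least $(n/(3\Delta))^{\Delta n/2}$ graphs on $[n]$ that are $\Delta$-regular.
\end{lemma}

A graph is \emph{$\Delta$-edge-colorable} if its edges can be partitioned into $\Delta$ matchings. For $\Delta\ge3$ and even $n$, almost every $\Delta$-regular graph has this property~\cite{RW94}.

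\section{Our Results}

The bounds are summarized in Table~\ref{tab:results}. The upper bounds hold for every graph in the class, and the lower bounds hold for almost every $\Delta$-regular graph.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{|l|c|c|c|}
\hline
 & earlier lower bound & lower bound & upper bound\\
\hline
$\sn$, degree $5$ & $\frac16$ \cite{PP06} & $\frac14$ (Theorem~\ref{thm:lower}) & $\frac35$ (Theorem~\ref{thm:upper})\\
\hline
$\sn$, degree $6\le\Delta\le8$ & $\frac12-\frac1{\Delta-2}$ \cite{PP06} & $1-\frac2{\Delta-2}$ (Theorem~\ref{thm:lower}) & $1-\frac2\Delta$ (Theorem~\ref{thm:upper})\\
\hline
$\sn$, degree $\Delta\ge9$ & $1-\frac8{\Delta+4}$ \cite{DSW07} & $1-\frac2{\Delta-2}$ (Theorem~\ref{thm:lower}) & $1-\frac2\Delta$ (Theorem~\ref{thm:upper})\\
\hline
$\csn$, chromatic index $\Delta\ge3$ & see caption & $1-\frac2\Delta$ (Theorem~\ref{thm:convexlower}) & $1-\frac2\Delta$ (Theorem~\ref{thm:convexupper})\\
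\hline
\end{tabular}
\caption{Exponents of $n$ in the worst-case slope number. The earlier upper bound has exponent $1$ in every row. For convex drawings of $\Delta$-regular graphs, the earlier lower bounds are those for $\sn$ and the exponent $\frac12-\frac1\Delta$ inherited from book thickness~\cite{Mal94}.}
\label{tab:results}
\end{table}

We make three comments on these bounds.
\begin{enumerate}
\item The distance of the exponent from $1$ is asymptotically $2/\Delta$. The earlier results placed it between $0$ and roughly $8/\Delta$. For $\Delta\ge6$ the new lower bound is essentially the square of the bound in~\cite{PP06}.
\item For convex drawings the two bounds are within a factor $O(\log^2 n)$ of each other. The lower bound makes no assumption on the convex curve that carries the vertices.
\item For arbitrary drawings we do not determine the exponent for any fixed $\Delta\ge5$. For $\Delta\ge6$ the remaining gap is $4/(\Delta(\Delta-2))$.
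\end{enumerate}

\section{Our Approach}

Driemel et al.~\cite{DNPP} decide whether a curve lies in a metric ball from the truth values of a list of simple predicates, and they count the possible truth values in the manner of Goldberg and Jerrum~\cite{GJ95}. Their bounds are unbalanced. The few real parameters of the center of the ball enter the exponent of the count, while the number of predicates enters only its base. A center with few parameters can therefore be compared with a great deal of data at little cost.

We create the same imbalance inside a drawing. The earlier lower bounds~\cite{BMW06,PP06,DSW07} apply Theorem~\ref{thm:signs} to all $2n$ coordinates at once. With $t$ slopes this costs a factor of about $(nt)^2$ per vertex. We instead let a sample of $O(n/\lambda)$ vertices play the role of the center. It has so few parameters that the signs of any polynomial number of predicates on it can be recorded in $O(n)$ bits.

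In a convex drawing, these signs locate the other end of every edge almost exactly. In an arbitrary drawing they describe the arrangement of the lines $L(u,i)$ through the sample. A vertex that has many possible neighbors lies on many of these lines. By the Szemer\'edi--Trotter theorem there are few such points, so the vertex can be named cheaply and its coordinates are no longer parameters. The use of a random sample to describe a whole configuration goes back to work such as~\cite{CS89}.

The upper bounds use a different idea, taken from the universal graphs of Alon and Capalbo~\cite{AC07,AC08}. Each vertex receives $\Delta$ coordinates, each produced by a walk, so that the ends of every edge are close in two of the coordinates. An upper bound of this shape also appears in~\cite{ABZZ25}. Slopes require translation-invariant constraints over the reals, so we use walks on a cycle in place of walks on an expander.

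\section{Basic Idea: Convex Drawings}

We begin with the lower bound for convex drawings, where the sample can be chosen deterministically.

\begin{theorem}\label{thm:convexlower}
For every $\Delta\ge3$ there is a $c>0$ such that almost every $\Delta$-regular graph $G$ has $\csn(G)\ge c\,n^{1-2/\Delta}/\ln n$.
\end{theorem}

\begin{proof}
Let $2\le t\le n/\lambda$ and $r=\lceil\lambda\rceil$. We count the $\Delta$-regular graphs that have a convex drawing with at most $t$ slopes.

First record the vertices in their order around the convex hull, in one of $n!$ ways. Let $R$ consist of the vertices in positions $1,r+1,2r+1,\dots$ of this order. Then $|R|\le2n/r$, and any $r$ cyclically consecutive vertices include a member of $R$. Next record the signs of
\[
\ell_i(w)-\ell_i(w')\qquad(w,w'\in R,\ i\in[t]).
\]
These are at most $n^3$ quadratic polynomials in $2|R|+t\le5n/\lambda$ variables. By Theorem~\ref{thm:signs} there are at most $C^n$ possibilities.

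We claim that this record determines a set of at most $3ntr$ pairs of vertices that contains all edges. Let $uv$ be an edge of slope $s_i$. Removing $u$ and $v$ splits the cyclic order into two arcs, possibly empty. By convexity, one arc $A$ consists of the vertices strictly above the line $L(u,i)$, and the other consists of those strictly below it.

If one of the arcs avoids $R$, then $u$ and $v$ are at cyclic distance at most $r$. There are at most $nr$ such pairs. Otherwise
\[
R\cap A=\{w\in R\mid \ell_i(w)>\ell_i(u)\}
\]
is a nonempty proper cyclic interval of $R$. For each $i$, the recorded signs leave fewer than $|R|$ possibilities for this set. One of $u,v$ is among the $r$ vertices preceding its first member, and the other is among the $r$ vertices following its last member. In total we obtain at most $nr+t|R|r^2\le3ntr$ pairs, as claimed.

The graph is now specified by choosing $\Delta n/2$ of these pairs. This can be done in at most $(6etr/\Delta)^{\Delta n/2}\le(6tr)^{\Delta n/2}$ ways. By Lemma~\ref{lem:regular}, the proportion of $\Delta$-regular graphs with $\csn(G)\le t$ is at most
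\[
\Bigl(Cn\,(18\Delta\,tr/n)^{\Delta/2}\Bigr)^n .
\]
For $t=\lfloor c\,n^{1-2/\Delta}/\lambda\rfloor$ and sufficiently small $c$, this is at most $2^{-n}$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We now set up the tools for arbitrary drawings. Fix a drawing with slopes $s_1<\dots<s_t$.

\subsection{Geometric primitives}

For $i<j$, the lines $L(u,i)$ and $L(v,j)$ meet in the point
\begin{equation}\label{eq:meet}
\left(\frac{\ell_i(u)-\ell_j(v)}{s_j-s_i},\ \frac{s_j\,\ell_i(u)-s_i\,\ell_j(v)}{s_j-s_i}\right).
\end{equation}
The denominator is positive, and the numerators have degree at most $3$ in the coordinates and slopes. For $R\subseteq V$ let
\[
\LL(R)=\{L(u,i)\mid u\in R,\ i\in[t]\}.
\]
We call $(u,i)$ a \emph{name} of the line $L(u,i)$. A line may have several names.

\subsection{Bounding the number of rich points}

A point is \emph{$q$-rich} for a set of lines if it lies on at least $q$ of them.

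\begin{theorem}[Szemer\'edi and Trotter~\cite{ST83}]\label{thm:ST}
For $q\ge2$, a set of at most $N$ distinct lines in the real plane has $O(N^2/q^3+N/q)$ points that are $q$-rich.
\end{theorem}

\subsection{Representation by predicates}

We use three types of predicates. The value of a predicate is the sign of the given polynomial.
\begin{enumerate}
\item[$P_1$] \emph{(Alignment)} For vertices $u,v$ and $i\in[t]$, the polynomial $\ell_i(u)-\ell_i(v)$.
\item[$P_2$] \emph{(Order)} For vertices $u,v$, the polynomial $x_u-x_v$.
\item[$P_3$] \emph{(Concurrency)} For names $(u,i),(v,j),(w,k)$ with $i<j$, the polynomial
\[
(s_j-s_k)\,\ell_i(u)+(s_k-s_i)\,\ell_j(v)+(s_i-s_j)\,\ell_k(w).
\]
\end{enumerate}

\begin{definition}[Visible slopes]
For a vertex $v$, let $k(v)$ be the number of indices $i\in[t]$ for which $L(v,i)$ contains a vertex other than $v$.
\end{definition}

\begin{lemma}\label{lem:neighbors}
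The values of all predicates $P_1$ and $P_2$ determine, for each vertex $v$, a set of at most $2k(v)$ vertices that contains every neighbor of $v$.
\end{lemma}

\begin{proof}
The predicates $P_1$ tell us which vertices lie on $L(v,i)$, and the predicates $P_2$ give their order along this line. No edge passes through a vertex. Hence an edge of slope $s_i$ at $v$ ends at the immediate predecessor or successor of $v$ in this order.
\end{proof}

\begin{lemma}\label{lem:arrangement}
The values of the predicates $P_1$ and $P_3$ whose vertices all lie in $R$ determine, for every $q\ge2$, a list of the $q$-rich points of $\LL(R)$. Each point appears exactly once in the list, represented by the names of two non-parallel lines through it.
\end{lemma}

\begin{proof}
Two names $(u,i)$ and $(v,j)$ denote the same line if and only if $i=j$ and the corresponding predicate $P_1$ vanishes.

Let $(x,y)$ be the point~\eqref{eq:meet}. Substituting $\ell_i(u)=y-s_ix$ and $\ell_j(v)=y-s_jx$ turns the polynomial $P_3$ into
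\[
(s_i-s_j)\bigl(\ell_k(w)-(y-s_kx)\bigr).
\]
This vanishes if and only if $L(w,k)$ passes through $(x,y)$. So for each pair of non-parallel lines of $\LL(R)$ we know all lines of $\LL(R)$ through their intersection point. This tells us how rich the point is, and which other pairs define the same point. We represent each point by its lexicographically first pair of names.
\end{proof}

\section{The slope number}

By Lemma~\ref{lem:neighbors}, a vertex has many choices for its neighbors only if $k(v)$ is large. We show that such a vertex has few choices for its position.

\subsection{Predicates on a sample}

\begin{lemma}\label{lem:sample}
Every drawing has a set $R\subseteq V$ with $|R|\le2n/\lambda$ such that each vertex $v$ with $k(v)\ge16\lambda^2$ is $(k(v)/(2\lambda))$-rich for $\LL(R)$.
\end{lemma}

\begin{proof}
Put each vertex into $R$ independently with probability $1/\lambda$. By Markov's inequality, the size bound fails with probability at most $1/2$.

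Fix $v$ with $k(v)\ge16\lambda^2$. On each of the $k(v)$ lines $L(v,i)$ that contain another vertex, choose one such vertex. The chosen vertices are distinct, and each one that falls in $R$ gives a different line of $\LL(R)$ through $v$. The number that fall in $R$ is binomial with mean $k(v)/\lambda\ge16\lambda$. By the Chernoff bound it is less than half its mean with probability at most $e^{-16\lambda/8}=n^{-2}$. The total failure probability is at most $1/2+1/n<1$.
\end{proof}

\begin{lemma}\label{lem:pinned}
Let $t\le n$, $|R|\le2n/\lambda$ and $16\lambda^2\le\kappa\le t$. Then $\LL(R)$ has at most $C\lambda\,(nt)^2/\kappa^3$ points that are $(\kappa/(2\lambda))$-rich.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:ST} with $N=2nt/\lambda$ and $q=\kappa/(2\lambda)\ge2$. This gives $O(\lambda(nt)^2/\kappa^3+nt/\kappa)$ points. Since $\kappa^2\le nt$, the first term dominates.
\end{proof}

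\subsection{Slope number bounds}

Put
\[
\mu=\max\{2,\ \Delta/2-1\}.
\]

\begin{theorem}\label{thm:count}
Let $\Delta\ge5$ and $2\le t\le n/\lambda$. The number of $\Delta$-regular graphs $G$ on $[n]$ with $\sn(G)\le t$ is at most $\bigl(C\lambda^{\Delta+1}\,n^2\,t^{\mu}\bigr)^n$.
\end{theorem}

\begin{proof}
For each such graph fix a drawing with at most $t$ slopes, and a sample $R$ as in Lemma~\ref{lem:sample}. Every vertex has $1\le k(v)\le t$. Let $\kappa(v)$ be the power of two with $\kappa(v)\le k(v)<2\kappa(v)$.

Call $v$ \emph{pinned} if $v\notin R$ and $\kappa(v)\ge16\lambda^2$. Call it \emph{free} otherwise, and let $f$ be the number of free vertices. Direct each edge away from an endpoint with the smaller value of $\kappa$, breaking ties arbitrarily, and let $d(v)$ be the outdegree of $v$. Since the graph is $\Delta$-regular,
\begin{equation}\label{eq:orient}
\prod_{v}\kappa(v)^{d(v)}=\prod_{uv\in E}\min\{\kappa(u),\kappa(v)\}\le\prod_{uv\in E}\sqrt{\kappa(u)\kappa(v)}=\prod_v\kappa(v)^{\Delta/2}.
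\end{equation}
We describe the graph in five steps. In each step we bound the number of possibilities, given the earlier steps.

\emph{Step 1: the classes.} Record $R$ and the functions $\kappa$ and $d$. There are at most
\[
2^n(1+\log_2t)^n(\Delta+1)^n\le(C\lambda)^n
\]
possibilities. They determine which vertices are pinned.

\emph{Step 2: the sample.} Record the values of all predicates $P_1$ and $P_3$ on $R$. These are at most $2n^6$ polynomials of degree at most $3$ in $2|R|+t\le5n/\lambda$ variables. By Theorem~\ref{thm:signs} there are at most $C^n$ possibilities.

\emph{Step 3: the pinned vertices.} By Lemma~\ref{lem:sample}, each pinned vertex $v$ lies at a $(\kappa(v)/(2\lambda))$-rich point of $\LL(R)$. By Lemma~\ref{lem:arrangement}, Step~2 determines a list of these points. Record the entry of this list at which $v$ lies. By Lemma~\ref{lem:pinned}, the number of possibilities is at most
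\[
\prod_{v\text{ pinned}}C\lambda\,(nt)^2\,\kappa(v)^{-3}.
\]

\emph{Step 4: the remaining predicates.} Record the values of $P_1$ and $P_2$ for all pairs of vertices. There are at most $\binom n2(t+1)\le n^2t$ of these predicates. Step~3 expresses the position of each pinned vertex, through~\eqref{eq:meet}, in terms of the slopes and the coordinates of two vertices of $R$. Substitute these expressions and multiply by their positive denominators.

Each predicate becomes the sign of a polynomial of degree at most $4$. The variables are the slopes and the coordinates of the free vertices, so there are $\nu=2f+t\le3n$ of them. The list of polynomials depends only on Steps~1--3. By Theorem~\ref{thm:signs}, the number of possibilities is at most
\[
\Bigl(\frac{200\,n^2t}{\nu}\Bigr)^{\nu}=(200\,nt)^{\nu}\Bigl(\frac n\nu\Bigr)^{\nu}\le C^n\,(nt)^{2f}.
\]
Here we used $(n/\nu)^\nu\le e^n$ and $(nt)^t\le n^{2n/\lambda}=e^{2n}$.

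\emph{Step 5: the edges.} By Lemma~\ref{lem:neighbors}, Step~4 determines for each $v$ a set of fewer than $4\kappa(v)$ vertices that contains its neighbors. Record which $d(v)$ of them are its out-neighbors. By~\eqref{eq:orient}, the number of possibilities is at most
\[
\prod_v(4\kappa(v))^{d(v)}\le C^n\prod_v\kappa(v)^{\Delta/2}.
\]
After this step the graph is known.

For a fixed outcome of Step~1, the number of graphs is therefore at most
\[
C^n\,(nt)^{2n}\prod_{v\text{ pinned}}\lambda\,\kappa(v)^{\Delta/2-3}\prod_{v\text{ free}}\kappa(v)^{\Delta/2}.
\]
We bound the two products as follows.
\begin{itemize}
\item A pinned vertex contributes at most $\lambda t^{\mu-2}$, because $1\le\kappa(v)\le t$ and $\mu-2=\max\{0,\Delta/2-3\}$.
\item A free vertex outside $R$ has $\kappa(v)<16\lambda^2$, so it contributes at most $(4\lambda)^\Delta$.
\item The vertices of $R$ together contribute at most $n^{\Delta|R|/2}\le e^{\Delta n}$.
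\end{itemize}
The total is at most $(C\lambda^\Delta n^2t^\mu)^n$. Multiplying by the $(C\lambda)^n$ outcomes of Step~1 proves the theorem.
\end{proof}

\begin{theorem}\label{thm:lower}
For $\Delta\ge6$, almost every $\Delta$-regular graph $G$ has
\[
\sn(G)\ge\frac{n^{1-2/(\Delta-2)}}{\ln^4n}.
\]
Almost every $5$-regular graph $G$ has $\sn(G)\ge n^{1/4}/\ln^4n$.
\end{theorem}

\begin{proof}
In both cases the exponent in the statement equals $(\Delta-4)/(2\mu)$. Let
\[
t=\bigl\lfloor n^{(\Delta-4)/(2\mu)}/\lambda^4\bigr\rfloor .
\]
For large $n$ we have $2\le t\le n/\lambda$. Also $4\mu\ge\Delta+2$ for all $\Delta\ge5$, and so $t^\mu\le n^{\Delta/2-2}/\lambda^{\Delta+2}$. By Theorem~\ref{thm:count}, at most $(Cn^{\Delta/2}/\lambda)^n$ of the $\Delta$-regular graphs have slope number at most $t$. By Lemma~\ref{lem:regular}, their proportion is at most $(C/\lambda)^n$, which tends to $0$.
\end{proof}

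\section{Upper bounds}

An \emph{ordering} is a bijection $\sigma\colon V\to[n]$. A pair $uv$ is \emph{short} in $\sigma$ if $|\sigma(u)-\sigma(v)|\le4$. Alon and Capalbo proved that a graph of maximum degree at most $\Delta$ has $\Delta$ spanning subgraphs that cover each edge exactly twice, each of which embeds in the fourth power of the path on $n$ vertices. We use their result in the following form.

\begin{theorem}[Alon and Capalbo~\cite{AC07,AC08}]\label{thm:AC}
Let $\Delta\ge2$. Every graph of maximum degree at most $\Delta$ has orderings $\sigma_1,\dots,\sigma_\Delta$ such that each edge is short in at least two of them.
\end{theorem}

Put $M=\lceil4n^{1/\Delta}\rceil$ and $h=\lfloor\log_2n\rfloor+1$. Let $T$ be the set of integers strictly between $-M$ and $M$ that are congruent modulo $M$ to an integer in $[-64,64]$. Then $T=-T$ and $|T|\le258$.

\begin{lemma}\label{lem:walks}
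Let $\Delta\ge3$, and let $\sigma_1,\dots,\sigma_\Delta$ be any orderings. There are maps $z_1,\dots,z_\Delta\colon V\to\{0,\dots,M-1\}$ and $j\colon V\to\{0,\dots,h-1\}$ such that
\begin{enumerate}
\item[(i)] if $uv$ is short in $\sigma_i$, then $z_i(u)-z_i(v)\in T$;
\item[(ii)] the map $v\mapsto(z_1(v),\dots,z_\Delta(v),j(v))$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$ take an independent sequence of fair random bits. Let $z_i(v)$ be the sum of its first $16\sigma_i(v)$ terms, reduced modulo $M$. Then (i) always holds. For (ii) it suffices to find an outcome in which no $h+1$ vertices share the vector $(z_1,\dots,z_\Delta)$. We can then let $j$ number the vertices that share each vector.

Let $p(d)$ be the probability that a sum of $16d$ fair bits is divisible by $M$. The binomial distribution is unimodal, so each superlevel set of its mass function is an interval. An interval of $a$ integers contains at most $a/M+1$ multiples of $M$. Integrating over the levels shows that $p(d)$ is at most $1/M$ plus the largest point probability, which is at most $(16d)^{-1/2}$. Since $\Delta\ge3$, we get
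\begin{equation}\label{eq:transient}
\sum_{d=1}^np(d)^\Delta\le\sum_{d=1}^n\left(\Bigl(\frac2M\Bigr)^{\Delta}+\Bigl(\frac1{2\sqrt d}\Bigr)^{\Delta}\right)\le2^{-\Delta}\Bigl(1+\sum_{d\ge1}d^{-3/2}\Bigr)\le\frac12 .
\end{equation}

For a set $W=\{w_0<\dots<w_h\}\subseteq[n]$ define $F(W)=\prod_{a=1}^hp(w_a-w_{a-1})$. Disjoint blocks of bits are independent. Hence $z_i$ is constant on a set $U$ of $h+1$ vertices with probability $F(\sigma_i(U))$. The maps $z_i$ are independent too. So the expected number of sets $U$ of size $h+1$ on which all of them are constant is
\[
\sum_U\prod_{i=1}^\Delta F(\sigma_i(U))\le\frac1\Delta\sum_{i=1}^\Delta\sum_UF(\sigma_i(U))^\Delta=\sum_WF(W)^\Delta\le n\Bigl(\sum_{d=1}^np(d)^\Delta\Bigr)^{h}.
\]
The first step is the inequality of arithmetic and geometric means. The equality holds because each $\sigma_i$ is a bijection. The last step sums over $w_0$ and the $h$ gaps. By~\eqref{eq:transient}, the right-hand side is at most $n2^{-h}<1$, so a suitable outcome exists.
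\end{proof}

\begin{theorem}\label{thm:upper}
Let $\Delta\ge3$. Every graph $G$ of maximum degree at most $\Delta$ has a drawing in which the edges are translates of $O(n^{1-2/\Delta}\log n)$ segments. In particular,
\[
\sn(G)=O(n^{1-2/\Delta}\log n).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:walks} to the orderings of Theorem~\ref{thm:AC}, and put
\[
g(v)=j(v)\,M^\Delta+\sum_{i=1}^\Delta z_i(v)\,M^{i-1}.
\]
By (ii), $g$ is injective. Its values lie in $\{0,\dots,B-1\}$, where $B=hM^\Delta$.

For an edge $uv$, the number $g(u)-g(v)$ is determined by $j(u)-j(v)$ and the differences $z_i(u)-z_i(v)$. By (i), at least two of the latter lie in $T$. So the number of values of $g(u)-g(v)$ over all edges is at most
\[
\binom\Delta2\,|T|^2\,(2M)^{\Delta-2}\cdot2h=O(n^{1-2/\Delta}\log n).
\]

Take a proper vertex coloring $c\colon V\to[\Delta+1]$, and place $v$ at the point
\[
\bigl(c(v),\ B\,c(v)^2+g(v)\bigr).
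\]
These points are distinct. Suppose that a vertex $w$ lies in the relative interior of an edge $uv$, where $c(u)<c(v)$. Then $c(u)<c(w)<c(v)$. Since $g\ge0$, the height of the edge at abscissa $c(w)$ is at least
\[
B\Bigl(c(w)^2+\bigl(c(w)-c(u)\bigr)\bigl(c(v)-c(w)\bigr)\Bigr)\ge B\,c(w)^2+B .
\]
This exceeds the height of $w$, a contradiction. Thus we have a drawing. The vector from $v$ to $u$ depends only on $c(u)$, $c(v)$ and $g(u)-g(v)$, which proves the theorem.
\end{proof}

On a parabola, slopes are sums of labels and not differences. We can pass from one to the other when the subgraphs in the double cover are bipartite.

\begin{theorem}\label{thm:convexupper}
Let $\Delta\ge3$. Every $\Delta$-edge-colorable graph $G$ has $\csn(G)=O(n^{1-2/\Delta}\log n)$.
\end{theorem}

\begin{proof}
Let $E_1,\dots,E_\Delta$ be matchings that partition the edges. Let $H_i$ be the spanning subgraph with edge set $E_i\cup E_{i+1}$, with indices taken modulo $\Delta$. Every edge lies in two of the graphs $H_i$.

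The components of $H_i$ are paths and even cycles. Hence $H_i$ has a proper coloring $\eta_i\colon V\to\{-1,+1\}$. It also has an ordering $\sigma_i$ in which all its edges are short: list the components one after another, each path in its natural order and each cycle $v_1\dots v_a$ as $v_1,v_a,v_2,v_{a-1},\dots$

Apply Lemma~\ref{lem:walks} to these orderings and put
\[
b(v)=\bigl(\eta_1(v)z_1(v),\ \dots,\ \eta_\Delta(v)z_\Delta(v),\ j(v)\bigr).
\]
Taking absolute values recovers the vector in (ii), so $b$ is injective. If $uv$ is an edge of $H_i$, then the $i$-th coordinate of $b(u)+b(v)$ equals $\pm(z_i(u)-z_i(v))$, which lies in $T$. So the number of vectors $b(u)+b(v)$ over all edges is at most
\[
\binom\Delta2\,|T|^2\,(4M)^{\Delta-2}\cdot2h=O(n^{1-2/\Delta}\log n).
\]

Choose an integer linear form $\varphi$ that is injective on the finite set $b(V)$, and let $g(v)=\varphi(b(v))$. Place $v$ at the point $(g(v),g(v)^2)$. This is a convex drawing, and the edge $uv$ has slope $g(u)+g(v)=\varphi(b(u)+b(v))$.
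\end{proof}

\begin{corollary}\label{cor:random}
For $\Delta\ge3$ and even $n$, almost every $\Delta$-regular graph $G$ satisfies
\[
\Omega\bigl(n^{1-2/\Delta}/\log n\bigr)\le\csn(G)\le O\bigl(n^{1-2/\Delta}\log n\bigr).
\]
The same bounds hold for the maximum of $\csn(G)$ over all $\Delta$-edge-colorable graphs on $n$ vertices, for either parity of $n$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:convexlower} and~\ref{thm:convexupper} with the fact that, for even $n$, almost every $\Delta$-regular graph is $\Delta$-edge-colorable~\cite{RW94}. For odd $n$, add an isolated vertex.
\end{proof}

\section{Implications}\label{sec:implications}

We close with three consequences for related parameters.

\paragraph{Few edge lengths.}
The \emph{distance number} of a graph is the least number of distinct edge lengths in a drawing. Carmi, Dujmovi\'c, Morin and Wood~\cite{CDMW08} showed that it can be polynomially large for graphs of bounded degree. Theorem~\ref{thm:upper} bounds it by $O(n^{1-2/\Delta}\log n)$. A single drawing achieves this bound for lengths and for slopes, and it lies in an integer grid of size $(\Delta+1)\times O(n\log n)$.

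\paragraph{Sums along edges.}
The proof of Theorem~\ref{thm:convexupper} labels every $\Delta$-edge-colorable graph with distinct integers so that there are $O(n^{1-2/\Delta}\log n)$ sums along the edges. Thus, for random regular graphs of even order, the lower bound of~\cite{ABZZ25} is attained in the group $\mathbb Z$ up to one logarithmic factor. By Theorem~\ref{thm:convexlower}, replacing the parabola by any other convex point set saves at most a factor $O(\log^2n)$ for these graphs.

\paragraph{Slopes and layers.}
Edges of equal slope do not cross, so a drawing with $t$ slopes splits into $t$ crossing-free layers. Every graph of bounded degree has a drawing with $O(\sqrt n)$ such layers~\cite{Mal94}. By Theorem~\ref{thm:lower}, almost every $\Delta$-regular graph with $\Delta\ge7$ needs polynomially more slopes than this. The bound of~\cite{DSW07} exceeds $\sqrt n$ only for $\Delta\ge13$.

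\end{document}
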